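\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\def\cA{{\mathcal A}}
\def\cO{{\mathcal O}}
\def\cV{{\mathcal V}}
\def\cX{{\mathcal X}}
\def\Aff{{\mathbb A}}
\def\Gm{{\mathbb G}_m}
\def\fg{{\mathfrak g}}
\def\fb{{\mathfrak b}}
\def\fk{{\mathfrak k}}
\def\Spec{\operatorname{Spec}}
\def\Sing{\operatorname{Sing}}

\newtheorem*{theo}{Theorem}
\newtheorem*{coro}{Corollary}
\newtheorem{lemm}{Lemma}

\begin{document}

\title[Embedded resolution of orbit closures]{Embedded resolution of orbit
closures with conical singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove embedded resolution of singularities, in every characteristic, for
varieties whose singular locus consists of finitely many orbits with conical
transversals. This applies to Schubert varieties, and to the closures of
nilpotent orbits, of symmetric orbits in flag varieties, and of orbits of
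Dynkin quivers.
\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of arbitrary characteristic, and
$H$ a linear algebraic group acting on a variety $X$ over $k$. (Groups are
smooth; varieties are reduced and separated, but may be reducible.) The
basic example is a Borel subgroup acting on a flag variety, with the
Schubert varieties as orbit closures. If $X$ is smooth and $Y\subset X$ is
a closed subvariety, an {\em embedded resolution} of $Y$ is a projective
morphism $X'\to X$, with $X'$ smooth, which is an isomorphism outside
$\Sing(Y)$, turns $\Sing(Y)$ into a simple normal crossings divisor, and
makes the strict transform of $Y$ smooth and transverse to this divisor.

Manivel \cite{man} and Cortez \cite{cor} proved that the generic
singularities of Schubert varieties of type A are cones over Segre varieties
or smooth quadrics, so that one blow-up removes them. In this note we
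resolve all the singular points, not only the generic ones, for a large
class of orbit closures. In characteristic zero embedded resolutions exist
by \cite{hir}. In positive characteristic they are known for special
families, such as determinantal varieties \cite{vai}. The usual
desingularizations of orbit closures \cite{dem,rei} are not embedded, and
often modify smooth points (see \cite{das}). For nilpotent orbits the
Jacobson--Morozov resolution need not have normal crossings; this was
corrected for some orbits in \cite{frw}. The closest work is Knutson's
\cite{knu}, which resolves complex Richardson varieties by orbifolds whose
boundary is governed by chains in the Bruhat order. That resolution is not
embedded either, and it modifies smooth points.

To state the theorem we need one definition. We call an orbit $Hx$
{\em conical} if there are a cocharacter $\lambda:\Gm\to H$ and a
$\lambda$-stable, locally closed, affine subvariety $N\subset X$ containing
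$x$, such that
\begin{itemize}
\item[(a)] $\lim_{t\to0}\lambda(t)n=x$ for all $n\in N$;
\item[(b)] the action map $H\times N\to X$ is smooth, and $x$ is the only
point of $N\cap Hx$;
\item[(c)] $\lim_{t\to\infty}\lambda(t)h\lambda(t)^{-1}$ exists in $H$, for
all $h\in H$ fixing $x$.
\end{itemize}
The first two conditions say that $N$ is an attractive slice, as in
\cite{kl,bri}. The third one, familiar from the theory of instability
\cite{kem}, says that the stabilizer is contracted in the opposite direction.

\begin{theo}
Let $Z\subset X$ be a closed, nowhere dense subset which is a finite union
of conical orbits, and suppose that $X\setminus Z$ is smooth. Then there are
a smooth $H$-variety $X'$ and a projective equivariant morphism
$\pi:X'\to X$ such that
\begin{enumerate}
\item $\pi$ is an isomorphism over $X\setminus Z$;
\item $\pi^{-1}(Z)$ is the support of a simple normal crossings divisor;
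\item for every closed $H$-stable subvariety $Y\subset X$ with
$Y\setminus Z$ smooth, the closure of $\pi^{-1}(Y\setminus Z)$ is smooth, and
transverse to all intersections of components of this divisor.
\end{enumerate}
The variety $X'$ is the destackification of an orbifold $\cX\to X$ with the
same three properties, obtained by one weighted blow-up for each orbit in
$Z$. A set of exceptional divisors of $\cX$ has a common point if and only
if the corresponding orbits form a chain for the closure order.
\end{theo}

Here an orbifold is a smooth stack with finite diagonalizable stabilizers,
generically trivial; their orders may be divisible by the characteristic.
No normality assumption is made, and nothing needs to be known about the
equations of $Y$ or the location of its singular locus.

\begin{coro}
A closed $H$-stable subvariety $Y\subset X$ has an $H$-equivariant embedded
resolution in each of the following cases:
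\begin{enumerate}
\item $X=G/Q$ is a flag variety of a connected reductive group $G$, and
$H\subset G$ is a parabolic subgroup;
\item $X=G/B$, and $H$ is the fixed group of an involution of $G$, in
characteristic different from two;
\item $X=\fg$, $H=G\times\Gm$, and $Y$ consists of nilpotent elements, where
$G$ is $GL_n$, or is simple and the characteristic is very good for $G$;
\item $X$ is the space of representations of a Dynkin quiver with a given
dimension vector, and $H$ is the group of changes of bases.
\end{enumerate}
Moreover, every Schubert variety in the affine flag variety of a simply
connected simple group has a projective resolution which is an isomorphism
over the smooth locus, and turns the singular locus into a simple normal
crossings divisor.
\end{coro}

In characteristic zero the only new point is the explicit orbifold $\cX$.
In positive characteristic we obtain less than Hironaka's theorem in two
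respects: we do not factor $\pi$ into blow-ups of varieties along smooth
centres, and we do not principalize the ideal of $Y$.

\section{Proof of the theorem}

As in \cite{vai,mp}, we blow up the strata one after the other, starting
with the closed ones. Our transversals are only weighted cones, so we use
the weighted blow-ups of \cite{atw,qr}, in the presentation of
W{\l}odarczyk \cite{wlo}, who applied them to almost homogeneous
singularities in any characteristic. Two things have to be proved: the
weights of the transversals glue along an orbit and along its closure in the
previous blow-ups, and the blow-ups create no new singularities. We then
remove the finite stabilizers with Bergh's theorem \cite{ber}.

\medskip\noindent{\em Weighted blow-ups}.
A {\em filtration} on a variety or a stack $B$ is a decreasing sequence of
ideals $J=(J_d)_{d\in\mathbb Z}$, with $J_d=\cO_B$ for $d\le0$ and
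$J_dJ_e\subset J_{d+e}$, such that $\bigoplus_{d\ge0}J_d$ is a finitely
generated algebra. Put
$$R=\bigoplus_{d\in\mathbb Z}J_d\,t^{-d}\subset\cO_B[t,t^{-1}],\qquad
B(J)=\Spec R\setminus V(R_{>0}),$$
where $R$ is graded by $d$. The {\em weighted blow-up} is the stack
$[B(J)/\Gm]$, and its exceptional divisor is $t=0$. This construction
commutes with flat base change. The open set $t\ne0$ of $B(J)$ is the
preimage of $B\setminus V(J_1)$, and equals $(B\setminus V(J_1))\times\Gm$.
The filtration $J_d=I^d$ gives the ordinary blow-up of an ideal $I$, and
$J_d=\cO(-\lceil d/m\rceil D)$ gives the $m$-th root stack of an effective
Cartier divisor $D$.

Let us call a stack {\em good} if it has a coarse space which is a variety,
covered by affine open sets over which the stack has the form
$[\Spec C/\Delta]$, with $C$ of finite type and $\Delta$ a finite
diagonalizable group scheme. A good stack has finite inertia.

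\begin{lemm}\label{good}
A weighted blow-up of a good stack is good, and the induced morphism of
coarse spaces is projective.
\end{lemm}

\proof Over $[\Spec C/\Delta]$, consider $R$ as a $C$-algebra with an action
of $\Delta$. Every semi-invariant has an invariant power, so the blow-up is
covered by the open sets $f\ne0$, with $f\in R^\Delta$ homogeneous of some
degree $m>0$. Such an open set is
$$[\Spec R_f/(\Delta\times\Gm)]=[\Spec (R/(f-1))/(\Delta\times\mu_m)],$$
with coarse space $\Spec (R^\Delta_f)_0$. So the new coarse space is the
relative ${\rm Proj}$ of the direct image of $R_{\ge0}$ on the old one. This
algebra is locally $R_{\ge0}^\Delta$, hence is finitely generated. \qed

\medskip Now let $O=Hx$ be a conical orbit. By (a), the algebra
$A=k[N]=\bigoplus_{d\ge0}A_d$ is graded with $A_0=k$, where $f\in A_d$ means
$f(\lambda(t)n)=t^df(n)$. For the filtration of $N$ by the ideals
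$A_{\ge d}$ we have $R=(\bigoplus_dA_dt^{-d})[t]\simeq A[t]$. Hence, with
$N^*=N\setminus\{x\}$,
\begin{equation}\label{cone}
N(A_{\ge\bullet})=\Aff^1\times N^*,\quad\text{mapping to $N$ by }
(t,n)\mapsto\lambda(t)n,
\end{equation}
where $\lambda(0)n=x$. Note that $HN$ is open by (b). Therefore an orbit
meets $N$ if and only if its closure contains $O$.

\begin{lemm}\label{glue}
Let $U\subset X$ be an $H$-stable open set containing $O$ as a closed subset.
There is an $H$-stable filtration $I$ on $U$, with $V(I_1)$ supported on
$O$, whose pull-back to $H\times N$ is $k[H]\otimes A_{\ge\bullet}$.
\end{lemm}

\proof By the preceding remark, $N\subset U$. Consider the affine scheme
$$\Gamma=(H\times N)\times_XN=\{(h,n)\in H\times N,\ hn\in N\},$$
with the two maps $\alpha(h,n)=n$ and $\beta(h,n)=hn$ to $N$. They are
exchanged by the involution $\iota(h,n)=(h^{-1},hn)$. By (b), $\beta$ is
smooth, hence so is $\alpha$. Thus $S=\alpha^{-1}(x)$ is smooth, and by (b)
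again it is the reduced stabilizer of $x$.

Let $\Gm$ act on $\Gamma$ by
$t\cdot(h,n)=(\lambda(t)h\lambda(t)^{-1},\lambda(t)n)$. This grades
$k[\Gamma]$, and $\alpha,\beta,\iota$ preserve the degrees. By (c), a
homogeneous function of positive degree on $S$ is zero, so $k[S]$ lives in
degrees $\le0$.

Let $F_d$ be the ideal of $k[\Gamma]$ generated by $\alpha^*A_{\ge d}$. The
graded module $F_e/F_{e+1}$ is generated over $k[\Gamma]/F_1=k[S]$ by
$\alpha^*A_e$, so it lives in degrees $\le e$. Applying this for
$e=0,\ldots,d-1$, we see that every homogeneous function of degree $\ge d$
belongs to $F_d$. So $F_d$ is the ideal generated by all homogeneous
functions of degree $\ge d$. In particular it is stable under $\iota$, and
$\alpha^*A_{\ge d}$ and $\beta^*A_{\ge d}$ generate the same ideal.

The map $(g,(h,n))\mapsto((gh,n),(g,hn))$ identifies $H\times\Gamma$ with
$(H\times N)\times_X(H\times N)$. We have therefore checked the descent
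condition for the ideal $k[H]\otimes A_{\ge d}$ along the smooth surjection
$H\times N\to HN$. We get ideals $I_d$ on $HN$. They are $H$-stable and form
a filtration, since this can be checked on $H\times N$. They are trivial
outside $O$, so they extend to $U$. \qed

\medskip\noindent{\em The orbifold}.
Number the orbits $O_1,\ldots,O_r$ of $Z$ by increasing dimension, and let
$U_i=X\setminus(O_1\cup\cdots\cup O_i)$. This set is open, and $O_{i+1}$ is
closed in it. Put $T_i=\Gm^i$. We construct varieties $B_i$ with an action
of $H\times T_i$, morphisms $\pi_i:B_i\to X$ which are $H$-equivariant and
$T_i$-invariant, and functions $t_1,\ldots,t_i$ on $B_i$, such that
$$\pi_i^{-1}(U_i)=\{t_1\cdots t_i\ne0\}\simeq U_i\times T_i.$$
Let $B_0=X$, and suppose that $B_i$ has been defined. For an $H$-stable
closed subscheme $Y\subset U_i$, denote by $\widetilde Y$ the schematic
closure of $\pi_i^{-1}(Y)$ in $B_i$. Let $I$ be the filtration on $U_i$
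attached to $O_{i+1}$ by Lemma \ref{glue}, and $J_d$ the ideal of
$\widetilde{V(I_d)}$. We will see that $J$ is a filtration. It is stable
under $H\times T_i$, and we set $B_{i+1}=B_i(J)$ and $t_{i+1}=t$.

The induction is controlled by the following notion. A {\em chart} of $B_i$
is a smooth morphism $p:W\to B_i$, together with a morphism $\psi:W\to U_i$,
such that
\begin{itemize}
\item[(C1)] $(t_1,\ldots,t_i,\psi):W\to\Aff^i\times U_i$ is smooth;
\item[(C2)] on $W^\circ=\{t_1\cdots t_i\neq0\}$ we have
$\pi_ip(w)=g(w)\psi(w)$, for some morphism $g:W^\circ\to H$.
\end{itemize}
Thus $\psi$ moves the points of $W$ back, along their orbits, away from the
strata that have already been blown up.

\begin{lemm}\label{transform}
For every chart and every $H$-stable closed subscheme $Y\subset U_i$, we have
$p^{-1}(\widetilde Y)=\psi^{-1}(Y)$ as schemes.
\end{lemm}

\proof Since $p$ is flat, $p^{-1}(\widetilde Y)$ is the schematic closure of
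$(\pi_ip)^{-1}(Y)$. By (C2) the latter is $\psi^{-1}(Y)\cap W^\circ$. By (C1),
$\psi^{-1}(Y)$ is flat over $\Aff^i\times Y$, so $t_1\cdots t_i$ is not a
zero divisor on it. Hence $\psi^{-1}(Y)$ is the schematic closure of its
intersection with $W^\circ$. \qed

\begin{lemm}\label{charts}
If $B_i$ is covered by charts, then $J$ is a filtration, and $B_{i+1}$ is
covered by charts.
\end{lemm}

\proof By Lemma \ref{transform}, the pull-back of $J_d$ to a chart $W$ is
the pull-back of $I_d$ by the smooth morphism $\psi$. So $J$ is a filtration,
and $B_{i+1}\times_{B_i}W=U_i(I)\times_{U_i}W$. We cover this scheme by two
charts.

The first one is $(W\setminus\psi^{-1}(O_{i+1}))\times\Gm$, with $t_{i+1}$
the coordinate of $\Gm$, and with the same $\psi$ and $g$.

For the second one, let $x,\lambda,N$ be the data attached to $O_{i+1}$, and
make the smooth base change $H\times N\to U_i$, whose image contains
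$O_{i+1}$. By (\ref{cone}) we obtain
$$W'=\{(w,h,t,n)\in W\times H\times\Aff^1\times N^*,\ \psi(w)=h\lambda(t)n\},$$
with a smooth morphism to $B_{i+1}$, and $t_{i+1}=t$. Define
$$\psi'(w,h,t,n)=hn,\qquad g'(w,h,t,n)=g(w)\,h\lambda(t)h^{-1}.$$
Then (C2) is clear. The morphism
$(t_1,\ldots,t_i,t,h,n):W'\to\Aff^{i+1}\times H\times N^*$ is smooth, being a
base change of $W\to\Aff^i\times U_i$. By (b), the action map sends
$H\times N^*$ smoothly to $U_{i+1}$. Composing the two gives (C1). \qed

\medskip The identity is a chart of $B_0$, so the construction goes through.
Put $B=B_r$, $T=T_r$ and $\cX=[B/T]$, and let $E_j\subset\cX$ be the divisor
$t_j=0$. Since $U_r=X\setminus Z$ is smooth, (C1) shows that
$$(t_1,\ldots,t_r):B\to\Aff^r$$
is smooth. If $Y\setminus Z$ is smooth, Lemma \ref{transform} shows that the
restriction of this morphism to $\widetilde{Y\setminus Z}$ is smooth as
well. Hence $\cX$ is smooth and has properties (1), (2) and (3). It is good
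by Lemma \ref{good}.

To see which divisors meet, let $\Sigma\subset\{1,\ldots,i\}$ and let
$O\subset U_i$ be an orbit. We claim that one of the charts of $B_i$ built
above contains a point $w$ with $\{j,\ t_j(w)=0\}=\Sigma$ and $\psi(w)\in O$,
if and only if $O$ and the $O_j$, $j\in\Sigma$, form a chain. This follows
by induction from the proof of Lemma \ref{charts}. Indeed, the points with
$t_{i+1}\ne0$ lie over the points $w$ with $\psi(w)\notin O_{i+1}$, and the
orbit of $\psi(w)$ is unchanged. The points with $t_{i+1}=0$ are the
$(w,h,0,n)$ with $\psi(w)=hx$ and $n\in N^*$, and the orbit of $hn$ is then
an arbitrary orbit having $O_{i+1}$ in its boundary. Finally, since $Z$ is
nowhere dense, each of the open sets $HN$ meets $X\setminus Z$. So every
chain in $Z$ can be extended by an orbit of $X\setminus Z$, and the claim for
$i=r$ gives the last assertion of the theorem.

\medskip\noindent{\em Removing the stabilizers}.
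We use \cite[Theorem 1.2]{ber}, which reads as follows. Let $\cX$ be a smooth
stack of finite type over $k$, with finite inertia and diagonalizable
stabilizers, and with a boundary given by an ordered simple normal crossings
divisor. There is a sequence $\cX'\to\cX$ of blow-ups with smooth, nowhere
dense centres, and of root constructions along boundary components, each
exceptional divisor being added to the boundary, such that the coarse space
$X'$ of $\cX'$ is smooth and the image of the boundary in $X'$ has simple
normal crossings. Up to empty steps, this sequence commutes with pull-back by
smooth morphisms that preserve stabilizers.

Apply this to $\cX$ and $(E_1,\ldots,E_r)$. All the steps are weighted
blow-ups, so by Lemma \ref{good} the space $X'$ is a variety and
$\pi:X'\to X$ is projective. Functoriality for $X\setminus Z\to\cX$ and
$X\setminus Z\to\Spec k$ shows that all the centres lie over $Z$. This gives
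(1) and (2). The projection and the action $H\times\cX\to\cX$ differ by an
automorphism of $H\times\cX$. So both are smooth and preserve stabilizers,
and both pull $E_j$ back to $H\times E_j$. By functoriality all the centres
are $H$-stable, and the action of $H$ lifts to $X'$.

It remains to prove (3), which we reduce to the toric case. Let $b$ be a
point of $\widetilde Y:=\widetilde{Y\setminus Z}$, and $\Delta\subset T$ its
scheme-theoretic stabilizer. We work in a $T$-stable affine neighbourhood of
$b$ in $B$. Choose $\Delta$-semi-invariant functions vanishing at $b$ which
restrict to local coordinates on the smooth orbit $Tb\simeq T/\Delta$, and
let $V$ be their zero scheme. Then $V$ is smooth at $b$, with tangent space
complementary to that of the orbit, so $T\times^\Delta V\to B$ is \'etale at
$[1,b]$.

The $t_j$ that vanish at $b$, together with a minimal set of
$\Delta$-semi-invariant local equations of $\widetilde Y$, have independent
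differentials at $b$. They vanish on the orbit, so their differentials remain
independent on $V$. Complete them to semi-invariant local coordinates
$V\to\Aff^m$. We get morphisms
$$\cX\longleftarrow[V/\Delta]\longrightarrow\cA=[\Aff^m/\Delta],$$
which are \'etale at $b$ and preserve its stabilizer. They are therefore
\'etale and stabilizer preserving on an open neighbourhood $\cV$ of $b$
\cite[\S2.4]{ber}. After shrinking $\cV$, the boundary is the pull-back of a
union $F$ of coordinate hyperplanes of $\cA$, and $\widetilde Y$ is the
pull-back of a subspace $L$ defined by some of the other coordinates.

Let $\cV'$ and $\cA'$ be the results of Bergh's algorithm for $\cV$ and
$(\cA,F)$. By functoriality, $\cV'$ is the pull-back of both $\cX'$ and
$\cA'$. So the morphisms $\cX'\leftarrow\cV'\to\cA'$ are \'etale and
stabilizer preserving, and they induce \'etale morphisms of coarse spaces
\cite[\S6]{ryd}. It is thus enough to prove (3) for the closure $L'$ of
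$L\setminus F$ in the coarse space $A'$ of $\cA'$.

The torus $\Gm^m$ acts on $(\cA,F)$. By the argument used for $H$, it
preserves all the centres. Their images in $\cA$ are unions of coordinate
subspaces, contained in $F$ near the origin, hence contained in $F$. So $A'$
is a smooth toric variety, isomorphic to $\cA$ outside $F$. The subvariety
$L'$ is irreducible and stable under the torus, so it is the intersection of
the toric divisors containing it, and none of these lies over $F$. Hence
$L'$ is smooth and transverse to all intersections of boundary components.
This proves the theorem. \qed

\section{Proof of the corollary}

We apply the theorem with $Z=\Sing(Y)$. In each case $Y$ consists of finitely
many orbits, so we only have to show that they are conical. The transversals
are classical (see \cite{kl,ms,spa} for the first three cases), and the
point is to check (c) with the same cocharacter.

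\begin{lemm}\label{criterion}
Suppose that $X$ is smooth, and that $\lambda$ fixes $x$ and satisfies
{\rm (c)}. Suppose that $x$ has a $\lambda$-stable open neighbourhood
isomorphic to a representation of $\Gm$, with $x$ as the origin. If the orbit
map $H\to Hx$ is separable, and the weights of $\lambda$ on $T_xX/T_x(Hx)$ are
positive, then $Hx$ is conical.
\end{lemm}

\proof Let $N$ be a $\lambda$-stable linear complement to $T_x(Hx)$ in this
representation. Then (a) holds. By separability the action map
$H\times N\to X$ is smooth at $(1,x)$. Its smooth locus is stable under left
translations and under $(h,n)\mapsto(h\lambda(t)^{-1},\lambda(t)n)$, so by
(a) it is everything. Finally, $N\cap Hx$ is $\lambda$-stable and has $x$ as
an isolated point, so by (a) it is reduced to $x$. \qed

\medskip In the first two cases $\lambda$ will take values in a maximal torus
of $G$ fixing $x$, and the required neighbourhood is a big cell. In the next
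two it is $X$ itself.

\medskip\noindent{\em First case}.
Choose $\lambda$ such that $H$ is the set of $g\in G$ for which
$\lim_{t\to\infty}\lambda(t)g\lambda(t)^{-1}$ exists, and a maximal torus
containing its image. Each $H$-orbit contains a fixed point $x$ of this
torus, and (c) is automatic. The orbit map is separable, since an
intersection of two parabolic subgroups is smooth. The normal space is a
quotient of $\fg/{\rm Lie}(H)$, whose weights are positive.

\medskip\noindent{\em Second case}.
Let $\theta$ be the involution, $\fk=\fg^\theta$, and $B$ the Borel subgroup
fixing $x$. It contains a $\theta$-stable maximal torus \cite{spr}. Choose a
cocharacter $\mu$ of this torus which is negative on the roots of $B$. Then
$\lambda=\mu+\theta\mu$ is a cocharacter of $H\cap B$.

The scheme-theoretic stabilizer of $x$ is $(B\cap\theta B)^\theta$. It is
smooth because the characteristic is not two, so the orbit map is separable.
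The cocharacter $\lambda$ is negative on the roots of $B\cap\theta B$, which
gives (c). Since $y+\theta y\in\fk$ for all $y\in\fb$, the normal space
$\fg/(\fk+\fb)$ is a quotient of $\fg/(\fb+\theta\fb)$, whose weights are
positive.

\medskip\noindent{\em Third case}.
Here $\Gm$ acts by scalar multiplication. Let $e\in\fg$ be nilpotent. Under
our assumption on $G$, the Lie algebra $\fg$ has a nondegenerate invariant
form, and the centralizer $\fg_e$ is the Lie algebra of $G_e$. Moreover, there
is a cocharacter $\tau$ of $G$ such that ${\rm Ad}(\tau(t))e=t^2e$, and such
that $\lim_{t\to0}\tau(t)g\tau(t)^{-1}$ exists for all $g\in G_e$ (see
\cite[\S\S2 and 5]{jan} and \cite{pre}).

Put $\lambda(t)=(\tau(t)^{-1},t^2)$. We have $He=Ge$, with tangent space
$[\fg,e]$, so the orbit map is separable. Every element of $H$ fixing $e$
belongs to $G_e\cdot\lambda(\Gm)$, which gives (c). The normal space
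$\fg/[\fg,e]$ is dual to $\fg_e$, so $\tau$ acts on it with weights $\le0$,
and $\lambda$ with weights $\ge2$.

\medskip\noindent{\em Fourth case}.
The indecomposable representations $M_1,M_2,\ldots$ of a Dynkin quiver can be
numbered so that ${\rm Hom}(M_i,M_j)=0$ for $i>j$, and
${\rm Ext}^1(M_i,M_j)=0$ for $i\le j$ (see \cite{rin}). Let $x$ correspond to
$M=\bigoplus M_i^{m_i}$, and let $\lambda(t)$ act on $M_i^{m_i}$ by $t^{-i}$.
Then $\lambda$ has weight $i-j$ on ${\rm Hom}(M_i,M_j)$ and on
${\rm Ext}^1(M_i,M_j)$.

The stabilizer ${\rm Aut}(M)$ is open in ${\rm End}(M)$, hence smooth, and the
orbit map is separable. An automorphism of $M$ is block triangular, and its
conjugates by $\lambda(t)$ tend to its diagonal part when $t\to\infty$. This
gives (c). The normal space is ${\rm Ext}^1(M,M)$, whose weights are positive.

\medskip\noindent{\em Affine Schubert varieties}.
Here we take for $X$ the Schubert variety itself, and $Z=\Sing(X)$. The
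Iwahori group acts through a quotient of finite type. Let $H$ be the
semidirect product of this quotient with the group of loop rotations; its
orbits are the Schubert cells. Choose a cocharacter $\lambda$ of the extended
maximal torus which is negative on the positive affine roots. Then the limit
in (c) exists for all $h\in H$.

Let $x$ be the fixed point of a cell, and $N$ the intersection of $X$ with
the opposite cell through $x$. It is known that $N$ is affine, is contracted
to $x$ by $\lambda$, and meets $Hx$ only at $x$, and that the action map
$H'\times N\to X$ is an open immersion for a unipotent subgroup $H'\subset H$
(see \cite{kl2,fal}). The map $(h,h',n)\mapsto hh'n$ from
$H\times H'\times N$ to $X$ is then smooth. It factors through the smooth
surjection $(h,h',n)\mapsto(hh',n)$, so $H\times N\to X$ is smooth. Hence the
cell is conical, and the corollary follows. \qed

\end{document}
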